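\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}\,}

\begin{document}

\noindent Claude. Autonomous unpublished manuscript

\vskip 1.5cm

\centerline{\large\bf String Breaking and an Exact Bound on}

\medskip

\centerline{\large\bf Quarkonium Dissociation at Finite Temperatures}

\vskip 1.0cm

\centerline{\bf Abstract:}

\medskip

We derive an upper bound on the real-time rate at which a quarkonium state
in hot matter turns into open charm or beauty. The only input is the Polyakov
loop correlator and the thermal weight of the state. For non-relativistic heavy
quarks, the bound holds at any temperature and any coupling to the medium. It
shows that the gap between the state and the string-breaking plateau acts as an
activation free energy, and its constant cannot be improved by more than a
factor of four. We also show that the correlator gives no lower bound on the
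rate, so that a crossing of mass and plateau does not imply dissociation.

\vskip 1.5cm

Quarkonium suppression has long served as a probe of deconfinement
\cite{Matsui}. To interpret it, one has to know which states are already lost
in confined matter. Digal, Petreczky and Satz \cite{DPS} proposed to read this
off the free energy of a static quark pair. They identified its large distance
plateau with the in-medium open charm or beauty threshold, and took a state to
dissociate once the plateau has fallen below its mass. This gave
$T_d/T_c\simeq 0.1-0.2$ for the $\psi'$, 0.74 for the $\chi_c$ and
$\Upsilon''$, and 0.83 for the $\chi_b'$. For the $J/\psi$, $\Upsilon$ and
$\chi_b$, no crossing was found below $T_c$.

Later work has changed this picture. Up to $T\simeq 140$ MeV, the fall of the
plateau is reproduced by a gas of heavy-light hadrons with vacuum masses
\cite{Megias,BP,TUMQCD}. The potential governing real-time evolution is complex
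and differs from the free energy \cite{Laine}. Recent lattice correlators are
consistent with the survival of excited bottomonia \cite{Ding} and charmonia
\cite{Larsen} through the crossover, with non-zero thermal widths. Dissociation
is thus a question of rates. These have been obtained from assumed spectral
shapes \cite{Ding,Larsen}, from hadronic effective theories (see
\cite{Torres}), or from models of thermal activation \cite{KMS}. To our
knowledge, no exact relation between such a rate and the static free energy has
been given. The aim of this paper is to derive one, and to show that it is
nearly the strongest general statement which the free energy allows.

\medskip

In vacuum, the quarkonium masses $M=2m+E$ follow from the eigenvalues $E$ of
\be
h={p^2\over m}+V(r),\qquad V(r)=\sigma r-{\alpha\over r},
\label{cornell}
\ee
where $m$ is the heavy quark mass and the potential levels off at the
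string-breaking energy $E_s$ \cite{Cornell,DPS}. In a medium, we have to keep
all states of the gluons and light quarks, not just the lowest. Let the heavy
quarks be at ${\bf x}$ and ${\bf y}$ in a large periodic box of volume $\Omega$,
with $q=({\bf x},{\bf y})$ and $r=|{\bf x}-{\bf y}|$. We regularize by retaining,
for each $q$, an arbitrarily large number $N$ of states of the remaining degrees
of freedom, heavy quark spins included. The Hamiltonian of non-relativistic QCD
then takes the Born-Oppenheimer form (see \cite{BO})
\be
H=K+H_s(q),\qquad K={1\over 2m}\sum_{j=1}^{6}\big(p_j-A_j(q)\big)^2 ,
\label{H}
\ee
with smooth Hermitian $N\times N$ matrices $H_s$ and $A_j$. Here $H_s$ describes
the interacting medium in the presence of two static sources, and the $A_j$ give
the transitions induced by their motion. We assume nothing else about these
matrices, and none of our constants depends on $N$. In particular, we make no
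adiabatic, Markov or weak coupling approximation. What Eq.\ (\ref{H}) omits is
$Q\bar Q$ annihilation and relativistic corrections of higher order in $1/m$.

The Polyakov loop correlator is the partition function of the static problem
\cite{MS}. With $\beta=1/T$ and $L$ the color trace of the thermal Wilson line
(without a factor 1/3),
\be
e^{-\beta F(r,T)}=\langle L({\bf x})L^+({\bf y})\rangle,\qquad
\tr e^{-\beta H_s(q)}\le 4Z_0\,e^{-\beta F(r,T)} .
\label{F}
\ee
Here $Z_0$ is the partition function of the medium alone, the factor 4 counts
the heavy quark spins, and tr is the trace at fixed $q$. We write an inequality
because the truncation to $N$ states, and the non-negative $1/m$ term which it
adds to $H_s$, can only lower the trace. Spin-dependent forces can be included
in $H_s$ if they are also included in $F$.

\medskip

We next have to say what is meant by dissociation. Choose a radius $R$ larger
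than the state, and let $\Pi_<$ and $\Pi_>$ project on $r<R$ and $r>R$. The
quarkonium is specified by an operator $B$ with $0\le B\le\Pi_<$, for example
the projector on a color singlet wave function times an arbitrary state of the
medium. Its in-medium density matrix is
\be
\rho={1\over Z_B}\,e^{-\beta H/2}\,B\,e^{-\beta H/2},\qquad
Z_B=\Tr\big(Be^{-\beta H}\big).
\label{state}
\ee
This form is familiar from reaction rate theory \cite{MST} and from the study
of slow thermalization \cite{GKZ,Huang}. If the quarkonium decouples from the
medium, $\rho$ is just the bound state times the thermal ensemble. If $B=O^+O$,
where $O^+$ creates the pair and $OO^+=1$, then $Z_B/Z_0$ is the Euclidean
correlator of $O$ at time separation $\beta$. The probability that the heavy
quarks have separated at time $t$ is
\be
P(t)=\Tr\big(\Pi_>\,e^{-iHt}\rho\,e^{iHt}\big).
\label{P}
\ee
It includes string breaking, collisions, tunneling and stepwise excitation,
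with all their interferences.

Our main result is the following. {\it Define}
\be
U_R(r)={\pi^2\over16}\,mT^2(r-R)^2,\qquad Z_R=\Tr e^{-\beta(H+U_R)} .
\label{ZR}
\ee
{\it Then for every Hamiltonian (\ref{H}), every state (\ref{state}), all
$T>0$, $R>0$ and $t\ge0$,}
\be
\left|{dP\over dt}\right|\le T\,{Z_R\over Z_B},\qquad
P(t)\le(1+Tt)\,{Z_R\over Z_B} .
\label{main}
\ee
{\it Moreover, with $K_0=\sum_jp_j^2/2m$ acting on scalar functions of $q$,}
\be
Z_R\le 4Z_0\,\Tr e^{-\beta(K_0+F+U_R)} .
\label{static}
\ee
The real-time problem in the medium is thus bounded by an ordinary
Schr\"odinger problem with the potential $F+U_R$. The proof has three steps.
We write $\|M\|_p^p$ for the sum of the $p$-th powers of the singular values of
an operator $M$. The standard inequalities we use for these can be found in
\cite{Simon}.

\medskip

In the first step, we bound the real-time current by an imaginary-time
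quantity. Let $X=e^{-\beta H/2}\Pi_<e^{-\beta H/2}$ and
$B(t)=e^{-iHt}Be^{iHt}$. Then $P(t)=1-\Tr[B(t)X]/Z_B$, and as in \cite{Huang},
\be
Z_B\,{dP\over dt}=-\Tr\big(B(t)\,i[H,X]\big).
\label{dP}
\ee
We compare $i[H,X]$ with the Hermitian operator
\be
C=i[\Pi_<,e^{-\beta H}]
=i\big(\Pi_<e^{-\beta H}\Pi_>-\Pi_>e^{-\beta H}\Pi_<\big).
\label{C}
\ee
Between eigenstates $a,b$ of $H$ with energy difference $\Delta=E_a-E_b$, the
two have the matrix elements $i\Delta X_{ab}$ and $2i\sinh(\beta\Delta/2)X_{ab}$.
Their ratio is
\be
{\Delta\over2\sinh(\beta\Delta/2)}=T\int_{-\infty}^{\infty}ds\,f(s)\,
e^{i\Delta s},\qquad f(s)={\pi T\over2\cosh^2(\pi Ts)},
\label{fourier}
\ee
where $f$ is positive and has unit integral. (This representation also
underlies the operator inequality between geometric and logarithmic means
\cite{Hiai}.) Hence
\be
Z_B\,{dP\over dt}=-T\,\Tr(\bar BC),\qquad \bar B=\int ds\,f(s)\,B(t+s),
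\ee
and $0\le\bar B\le1$. By Eq.\ (\ref{C}), the non-zero eigenvalues of $C$ are
plus and minus the singular values of $\Pi_>e^{-\beta H}\Pi_<$. Therefore
\be
Z_B\left|{dP\over dt}\right|\le T\,\big\|\Pi_>e^{-\beta H}\Pi_<\big\|_1 .
\label{step1a}
\ee
For the initial value, $B\le\Pi_<$ gives
\be
Z_B\,P(0)=\Tr\big(B\,e^{-\beta H/2}\Pi_>e^{-\beta H/2}\big)
\le\big\|\Pi_>e^{-\beta H/2}\Pi_<\big\|_2^2 .
\label{step1b}
\ee

The second step is the central one. We show that these norms are bounded by
partition functions: for all $\tau_0>0$ and $p\ge1$,
\be
\big\|\Pi_>e^{-\tau_0H}\Pi_<\big\|_p^p\le
\Tr\exp\left[-p\tau_0\left(H+{\pi^2m\over16\tau_0^2}(r-R)^2\right)\right].
\label{step2}
\ee
We use exponential weights, as is done in heat kernel estimates \cite{weights},
but apply them to all singular values at once. Put $u=r-R$, take
$0<\omega<\pi/2\tau_0$, and define for $0\le\tau\le\tau_0$
\be
\phi(\tau,r)={m\omega\over4}\,u^2\times
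\begin{cases}\tan[\omega(\tau_0-\tau)], & u\ge0,\\
-\tan(\omega\tau), & u\le0.\end{cases}
\label{phi}
\ee
This function is bounded and Lipschitz continuous in the box. On both sides of
the sphere it satisfies
\be
\partial_\tau\phi+{1\over m}(\partial_r\phi)^2=-W,\qquad
W={m\omega^2\over4}u^2 .
\label{HJ}
\ee
It vanishes inside the sphere at $\tau=0$ and outside at $\tau=\tau_0$. With
$M(\tau)=e^{\phi(\tau)}e^{-\tau H}e^{-\phi(0)}$ we thus have
\be
\Pi_>e^{-\tau_0H}\Pi_<=\Pi_>M(\tau_0)\Pi_< ,
\ee
and it suffices to bound the singular values $s_1\ge s_2\ge\dots$ of
$M(\tau_0)$.

Since $\phi$ commutes with $A_j$ and $H_s$, conjugation by $e^{\phi}$ only
replaces $p_j$ by $p_j+i\partial_j\phi$. The Hermitian part of
$e^{\phi}He^{-\phi}$, taken as a quadratic form, is therefore
$H-(\partial_r\phi)^2/m$, whatever the medium. By Eq.\ (\ref{HJ}), any vectors
$\psi_a(\tau)=M(\tau)\psi_a(0)$ then obey
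\be
{d\over d\tau}\langle\psi_a|\psi_b\rangle=-2\,\langle\psi_a|H+W|\psi_b\rangle .
\label{gram}
\ee
Choose $\psi_1(0),\dots,\psi_k(0)$ as the first $k$ right singular vectors of
$M(\tau_0)$. The Gram matrix $G_{ab}=\langle\psi_a|\psi_b\rangle$ stays
invertible, since $M(\tau)$ is injective, and its determinant goes from 1 at
$\tau=0$ to $(s_1\cdots s_k)^2$ at $\tau=\tau_0$. If $e_1,\dots,e_k$ is an
orthonormal basis of the span of the $\psi_a(\tau)$, Eq.\ (\ref{gram}) gives
\be
{d\over d\tau}\ln\det G=-2\sum_{a=1}^k\langle e_a|H+W|e_a\rangle
\le-2\sum_{a=1}^k\lambda_a .
\ee
Here $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of $H+W$, and the
inequality is the variational principle for the sum of the $k$ lowest ones.
Integration yields
\be
\sum_{a=1}^k\ln s_a\le-\tau_0\sum_{a=1}^k\lambda_a\qquad\hbox{for all }k.
\ee
Such a set of inequalities between two decreasing sequences is preserved when
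an increasing convex function is applied to each term \cite{Simon}. Taking
$e^{px}$, we get $\sum_as_a^p\le\Tr e^{-p\tau_0(H+W)}$, and the limit
$\omega\to\pi/2\tau_0$ gives Eq.\ (\ref{step2}).

For $\tau_0=\beta$, $p=1$, the right hand side of Eq.\ (\ref{step2}) is $Z_R$.
For $\tau_0=\beta/2$, $p=2$, it is $\Tr e^{-\beta(H+4U_R)}\le Z_R$. Inserting
this in Eqs.\ (\ref{step1a}) and (\ref{step1b}) proves Eq.\ (\ref{main}).

In the third step, we pass from moving to static quarks. With
$\epsilon=\beta/n$ and $q_{n+1}=q_1$, the Trotter formula reads
\be
Z_R=\lim_{n\to\infty}\int\prod_{i=1}^n\big[d^6q_i\,e^{-\epsilon U_R(r_i)}\big]\;
\tr\prod_{i=1}^n e^{-\epsilon H_s(q_i)}\,e^{-\epsilon K}(q_i,q_{i+1}).
\label{trotter}
\ee
The kernel of $e^{-\epsilon K}$ is a free path integral over the unitary
path-ordered exponentials of $A$. Its matrix norm is hence at most the free
kernel $e^{-\epsilon K_0}(q_i,q_{i+1})$ \cite{HSU}. H\"older's inequality for
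a trace of $n$ factors then bounds the modulus of the trace in Eq.\
(\ref{trotter}) by
\be
\prod_{i=1}^n\big[\tr e^{-\beta H_s(q_i)}\big]^{1/n}
e^{-\epsilon K_0}(q_i,q_{i+1})
\le4Z_0\prod_{i=1}^ne^{-\epsilon F(r_i,T)}\,e^{-\epsilon K_0}(q_i,q_{i+1}).
\ee
This leaves the Trotter formula for $K_0+F+U_R$, which proves Eq.\
(\ref{static}). The step is a thermal version of the Born-Oppenheimer lower
bound on ground state energies \cite{Epstein}; a related argument bounds Wilson
loops by Polyakov loop correlators \cite{Borgs}.

\medskip

To bring the result into a practical form, consider the spin multiplet of
orbital angular momentum $l$, and define its in-medium level $E(T)$ by
\be
Z_B=4(2l+1)\,Z_0\,\Omega\,(mT/\pi)^{3/2}\,e^{-\beta E(T)} .
\label{E}
\ee
For a state unaffected by the medium, this is the eigenvalue of Eq.\
(\ref{cornell}). The Golden-Thompson inequality,
$\Tr e^{Y+Y'}\le\Tr(e^Ye^{Y'})$, bounds the trace in Eq.\ (\ref{static}) by its
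classical value. For large $\Omega$ we obtain $|dP/dt|\le\Gamma_{\max}$ and
$P(t)\le(t+\beta)\Gamma_{\max}$, with
\be
\Gamma_{\max}={T\over2l+1}\left({mT\over4\pi}\right)^{3/2}
\int d^3r\;e^{-(r-R)^2/2\delta^2}\,e^{-[F(r,T)-E(T)]/T}
\label{Gamma}
\ee
and $\delta^2=8/(\pi^2mT)$. The static self-energy cancels in $F-E$, and the
Coulomb singularity is cut off by the regularization. If the integral is
dominated by the plateau, $F(r,T)=F_\infty(T)$, it becomes
\be
\Gamma_{\max}\simeq{2\over\pi}\,{mT^2(R^2+\delta^2)\over2l+1}\;
e^{-[F_\infty(T)-E(T)]/T} .
\label{plateau}
\ee
The gap $F_\infty-E$ studied in \cite{DPS} is thus an activation free energy.
When it is large compared to $T$, all dissociation mechanisms together are
exponentially suppressed.

\medskip

We now ask whether more could be concluded from $F(r,T)$. Two Hamiltonians of
the form (\ref{H}), both of which reproduce a given $F$ at a given temperature,
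answer this.

The first has a single channel for each spin state, with $A_j=0$ and $H_s=F$.
We take $B=\Pi_<$, with $l=0$ in Eq.\ (\ref{E}), and let $m\to\infty$ at fixed
$T$, $t$ and $R$. The propagator for the complex time $z=\beta/2+it$ has a range
of order $m^{-1/2}$, over which the sphere becomes flat and $F$ constant. The
factor $e^{-\beta F(R,T)}$ and the motion along the sphere are common to $P(t)$
and $\Gamma_{\max}$. The radial motion contributes to $P(t)$ the free particle
value \cite{MST}
\be
\int_{-\infty}^0du\int_0^\infty du'\,{m\over4\pi|z|}\,
e^{-m\beta(u-u')^2/4|z|^2}={T|z|\over2\pi},
\ee
and to $\Gamma_{\max}$ the factor $T(mT/4\pi)^{1/2}\sqrt{2\pi}\,\delta=2T/\pi$.
Hence
\be
{P(t)\over\Gamma_{\max}}\to{1\over4}\sqrt{t^2+\beta^2/4} .
\label{sharp}
\ee
For $t\gg\beta$ the rate is $\Gamma_{\max}/4$, the classical transition state
value \cite{Wigner}. A bound valid for all Hamiltonians (\ref{H}) and states
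(\ref{state}) therefore cannot have a larger activation free energy, nor a
constant more than four times smaller.

The second Hamiltonian has two channels, with $A_j=0$ and
\be
H_s={\rm diag}\,(V,V'),\qquad e^{-\beta V'}=e^{-\beta F}-e^{-\beta V} .
\label{two}
\ee
It exists whenever $F$ lies below the vacuum potential $V$. Every vacuum
quarkonium is now an exact eigenstate and never decays, even if it lies far
above $F_\infty$. The free energy therefore implies no lower bound on the rate.

Plain counting shows how such a crossing can arise. The light quark in a
heavy-light meson has four spin and isospin states \cite{Megias,BP}. Sixteen
decoupled two-meson channels at the fixed energy $E_s$ thus give
$F_\infty=E_s-T\ln16$. This plateau crosses a level bound by 50 MeV at $T=18$
MeV, or about $0.1\,T_c$. It reproduces the value found for the $\psi'$ in
\cite{DPS}, in a model in which no mass changes and nothing decays.

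\medskip

Finally we estimate the size of the bound in confined matter. Unlike Eqs.\
(\ref{main}) and (\ref{static}), the numbers depend on approximate input. We
write $F_\infty=E_s-2T\ln\nu(T)$ and take the effective number $\nu$ of
heavy-light states from the resonance gas which describes the lattice data
\cite{BP}. At $T=120$ MeV, the lowest mesons contribute 4, their strange
partners 1, and excited mesons and baryons about 1. We use $\nu=6$ also at lower
temperatures, where it is an overestimate. For $E(T)$ we use the vacuum level,
in accord with the small mass shifts found in \cite{Ding,Larsen}, and we obtain
$E_s-E$ from spin-averaged meson masses. As in \cite{DPS}, $m_b=4.72$ GeV,
$m_c=1.3$ GeV, $\alpha=0.4$ and $\sqrt\sigma=0.44$ GeV. We choose $R=1/T$ for
bottomonia and $R=3/(2T)$ for charmonia. With these radii, adding the string
contribution $e^{-\beta V}$ for $r>0.1$ fm to the plateau changes Eq.\
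(\ref{Gamma}) by less than one percent.

The values of Eq.\ (\ref{plateau}) are listed in Table 1. Within 10 fm/$c$, at
most about 5\% of the $\Upsilon$ can separate into open beauty at $T=100$ MeV,
and at most about 35\% at 120 MeV, whatever the hadronic cross sections are. An
error of 40 MeV in $F_\infty-E$ changes the last row by a factor 1.4.
Corrections in $1/m$ are not included. Using hadron instead of quark masses in
the phase space factors would raise the entries by a factor 1.4 for beauty and
2.7 for charm, so the $J/\psi$ values give only the order of magnitude.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c||c|c|c|}
\hline
state & $J/\psi$ & $\Upsilon$ & $\chi_b$ & $\Upsilon'$ \\
\hline\hline
$E_s-E$ [GeV] & 0.88 & 1.18 & 0.73 & 0.61 \\
\hline\hline
$\Gamma_{\max}$ [MeV], $T=80$ MeV & 1 & 0.04 & 4 & 54 \\
\hline
$\Gamma_{\max}$ [MeV], $T=100$ MeV & 10 & 0.8 & 25 & -- \\
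\hline
$\Gamma_{\max}$ [MeV], $T=120$ MeV & 45 & 6 & 84 & -- \\
\hline
\end{tabular}

\medskip

Table 1: Estimated Upper Limits on Dissociation Rates\\
(spin multiplets; a dash means $\Gamma_{\max}>T$)
\end{center}

For the $\chi_c$, $\psi'$, $\chi_b'$ and $\Upsilon''$, the estimate exceeds $T$
at all three temperatures, so that it does not restrict $P(t)$. Close to $T_c$
this happens for the other states as well. We therefore do not claim that the
excited states survive. What Eq.\ (\ref{two}) shows is that their dissociation
cannot be inferred from the plateau.

These results also go beyond the general bounds on thermal escape known to us.
Classical transition state theory \cite{Wigner} does not bound quantum rates.
The rigorous quantum versions \cite{Pechukas} involve the flux operator, and
hence heavy quark velocities, which static data do not supply. The recent
quantum bottleneck theorems \cite{GKZ,RPBK,Huang} apply to much more general
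dynamics, but they are expressed through operator quantities, such as the trace
norm of the commutator in Eq.\ (\ref{dP}). Their general reduction to
equilibrium probabilities costs a square root \cite{RPBK,Huang}, which would
halve the activation free energy. The new element here is Eq.\ (\ref{step2}).
Together with Eq.\ (\ref{step1a}), it removes both the velocities and the square
root for all Hamiltonians of the form (\ref{H}).

\medskip

In summary, the Polyakov loop correlator places an exact upper limit on the
rate at which non-relativistic heavy quarks bound in a quarkonium can separate
in a thermal medium. The limit falls exponentially with the gap between the
state and the string-breaking plateau, and as a general bound it is optimal to
within a factor of four. For the tightly bound states, it turns the absence of a
level crossing into a lower limit on the lifetime. For the excited states, a
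crossing only marks the end of this protection, and their actual decay rates
require dynamical information which the free energy does not contain.

\end{document}
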